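# A short proof of the Liu–Mubayi two-stability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Mubayi constructed a finite family $\mathcal M$ of 3-graphs, showed that its Turán density is $4/9$, and proved that it has exactly two near-extremal structures. We give a short, self-contained proof of their theorem, for the same family and in its vertex-deletion form. We shift weights in the Lagrangian polynomial plus a small multiple of its average partial derivative. This produces one clique from which the class of almost every vertex can be read off.

## 1. The theorem

We identify a 3-graph with its edge set. Two vertices are *adjacent* if some edge contains both, and a *clique* is a set of pairwise adjacent vertices. The *link* of $v$ is the graph of pairs that form an edge with $v$. A *star* is a 3-graph, possibly edgeless, whose edges all contain one vertex, its *centre*.

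Let $G$ be the 3-graph on $[6]$ consisting of all triples except $123,126,345,456$. It has 16 edges and is 8-regular. We use two kinds of *colouring* of a 3-graph.

- A *semibipartite colouring* uses colours $A$ and $B$, and each edge has exactly one vertex of colour $A$.
- A *$G$-colouring* uses colours $1,\dots,6$, and maps each edge onto an edge of $G$.

A 3-graph is *colourable* if it has a colouring of either kind.

Let $G_n^1$ consist of all triples with one vertex in a set of size $\lfloor n/3\rfloor$ and two in a disjoint set of size $\lceil 2n/3\rceil$. Let $G_n^2$ be an $n$-vertex blow-up of $G$ with the most edges. The family $\mathcal M$ of [10, Definition 1.6] consists of:

1. the 3-graph with five vertices and nine edges;
2. every 3-graph on at most 28 vertices with a 7-clique that does not induce a star;
3. every 3-graph on at most 21 vertices that has a 6-clique and is not a subgraph of any $G_m^1$ or $G_m^2$.

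The *stability number* $\xi(\mathcal M)$ is the least $t$ for which one can choose $t$ 3-graphs of each order $n$ with the following property. Every $\mathcal M$-free $H$ with $n$ vertices and $(1-o(1))\operatorname{ex}(n,\mathcal M)$ edges becomes a copy of one of them after $o(|H|)$ edge changes.

Throughout, $\lambda=2/27$.

**Theorem 1** (Liu and Mubayi [10, Theorems 1.7 and 1.13]).

(a) *For every $n$ we have $\operatorname{ex}(n,\mathcal M)\le\lambda n^3$, with equality when $6\mid n$.*

(b) *There is $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and all $n$, every $\mathcal M$-free 3-graph with $n$ vertices and at least $(\lambda-\varepsilon)n^3$ edges becomes colourable after deleting at most $135\sqrt\varepsilon\,n$ vertices.*

(c) $\xi(\mathcal M)=2$.

In [10], part (b) is stated with $\delta n$ deleted vertices. That form follows by taking $\varepsilon=\min\{\varepsilon_0,(\delta/135)^2\}$.

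### Previous work

The difficulty lies in (b). The proof in [10] runs a symmetrization-and-cleaning algorithm, using estimates from [2], and then undoes it by backward induction. The semibipartite case invokes the stability theorem of Füredi, Pikhurko and Simonovits [5]. The $G$-colourable case uses an embedding lemma from [11] and a long analysis of missing and misplaced edges in links.

Liu, Mubayi and Reiher [11, 12] later replaced such algorithms by a general criterion; see also [3, 7]. The criterion reduces stability to *vertex-extendability*: if $H$ has large minimum degree and $H-v$ is colourable, then so is $H$. This is the simplest earlier route to (b) that I know. It still requires the extension step for each of the two structures, and that step is most of the proof in [10].

Other families with stability number greater than one appear in [6, 11, 14]. Li and Liu [8] recently found a single 3-graph with infinite stability number. These results do not give Theorem 1.

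### What is new

The new contribution is the proof of (b), which consists of Lemmas 5 and 6. It needs no cleaning, minimum-degree condition, vertex-extension step, embedding lemma or earlier stability theorem. Section 5, which is not needed for Theorem 1, derives a minimum-degree version and a linear bound in (b) from the same two lemmas.

Several ingredients are old. Weight shifting is due to Motzkin and Straus [13], and to Frankl and Rödl [4] for hypergraphs. Symmetrizing a linear combination of clique counts goes back to Bollobás [1]. Reading a partition from one clique of large degree sum is familiar for graphs; see [9, Lemma 2.5]. Lemmas 3 and 4 are versions of arguments in [10, Section 4], and are proved here in full.

## 2. The Turán number

From now on, $H$ is an $\mathcal M$-free 3-graph on a set $V$ of $n$ vertices. We use only three properties of $H$.

- **(M1)** Any five vertices span at most eight edges.
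- **(M2)** Every 7-clique induces a star.
- **(M3)** If $|X|\le21$ and the 3-graph $H[X]$ has a 6-clique, then $H[X]$ is colourable.

Properties (M1) and (M3) are immediate. For (M2), add to the clique one edge through each of its 21 pairs; this involves at most 28 vertices.

A *weighting* is a nonnegative vector $x=(x_v)_{v\in V}$ with sum 1. Put
$$P(x)=P_H(x)=\sum_{uvw\in H}x_ux_vx_w,\qquad P_v(x)=\frac{\partial P}{\partial x_v}=\sum_{ab:\ vab\in H}x_ax_b .$$
Every weighting satisfies $P_v(x)\le1/2$.

**Lemma 2.** *Let $\Phi$ be a multilinear polynomial in which no monomial involves two non-adjacent vertices. For every weighting $x$ there is a weighting $y$ with $\Phi(y)\ge\Phi(x)$ whose support is a clique contained in the support of $x$.*

*Proof.* Suppose two non-adjacent vertices have positive weight. As weight moves between them, $\Phi$ changes linearly. So we can move all the weight from one of them to the other without decreasing $\Phi$. This shrinks the support. Repeat. ∎

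The same argument for graphs, followed by Cauchy–Schwarz, gives the Motzkin–Straus inequality [13]. If a graph $L$ has no clique of size $r+1$, and its vertices have nonnegative weights $y_a$ with sum $s$, then
$$\sum_{ab\in L}y_ay_b\le\Big(1-\frac1r\Big)\frac{s^2}{2}.\tag{1}$$

**Lemma 3.** *If $K$ is a clique of $H$, then $H[K]$ is a star or is isomorphic to a subgraph of $G$.*

*Proof.* If $|K|\le5$, then by (M1), $H[K]$ is contained in the complete 3-graph on five vertices with two triples removed. This is $G-1$ if the two triples share two vertices, and $G-3$ if they share one.

If $|K|=6$, add one edge through each of its 15 pairs and apply (M3). A $G$-colouring is injective on $K$, so it embeds $H[K]$ in $G$. A semibipartite colouring gives colour $A$ to at most one vertex of $K$, so $H[K]$ is a star.

Suppose $|K|\ge7$ and $H[K]$ is not a star. Choose edges $e,e'$ of $H[K]$ with $k=|e\cap e'|$ minimal. For each vertex of $e\cap e'$, choose an edge of $H[K]$ avoiding it. The chosen edges, including $e$ and $e'$, have no common vertex. Each has at most $3-k$ vertices outside $e$, so together they cover at most $3+(k+1)(3-k)\le7$ vertices. This contradicts (M2). ∎

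Let $\varphi(t)=t(1-t)^2/2$. On $[0,1]$ we have $\varphi(t)\le\lambda$, with equality only at $t=1/3$.

**Lemma 4.** *Every weighting $x$ of $G$ satisfies $P_G(x)\le\lambda$, with equality only for the uniform weighting.*

*Proof.* Put $a=x_3+x_6$, $b=x_1+x_2$, $b'=x_4+x_5$ and $t=(b+b')/2$, so that $a+t=1-t$. By AM–GM,
$$\begin{aligned}P_G(x)&=x_3x_6(b+b')+abb'+x_1x_2b'+x_4x_5b\\&\le \frac{a^2t}2+bb'\Big(a+\frac t2\Big)\le\frac{a^2t}2+t^2\Big(a+\frac t2\Big)=\varphi(t)\le\lambda .\end{aligned}$$
Equality forces $a=b=b'=1/3$, and then $x_3=x_6$, $x_1=x_2$ and $x_4=x_5$. ∎

**Proof of Theorem 1(a).** A weighting $y$ of a star with centre $z$ has value at most $\varphi(y_z)\le\lambda$. So Lemmas 2–4 give $P(x)\le\lambda$ for every weighting of $H$. By homogeneity,
$$P(x)\le\lambda\Big(\sum_v x_v\Big)^3\qquad\text{for all }x\ge0.\tag{2}$$
The all-ones vector gives $|H|\le\lambda n^3$.

Both $G_n^1$ and $G_n^2$ are $\mathcal M$-free. They avoid members of the third type by definition. They avoid the first two types because each of their cliques induces a star or a subgraph of $G$, and five vertices of either span at most eight edges. If $6\mid n$, then $|G_n^2|\ge16(n/6)^3=\lambda n^3$. ∎

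## 3. Stability

Call a vertex $v$ *good* for a weighting $y$ if $P_v(y)>1/5$. The vertex need not lie in the support of $y$. We first find a nearly optimal weighting on a clique for which almost all vertices are good. We then colour the good vertices.

For Theorem 1, the next lemma is needed only with $x$ uniform and $T=V$.

**Lemma 5.** *Let $0<c\le1/3$. Suppose a weighting $x$ and a nonempty set $T\subseteq V$ satisfy*
$$P(x)\ge\lambda-c^2,\qquad \frac1{|T|}\sum_{v\in T}P_v(x)\ge3(\lambda-c^2).$$
*Then there is a weighting $y$, supported on a clique inside the support of $x$, such that $P(y)\ge\lambda-c$ and all but at most $135c|T|$ vertices of $T$ are good for $y$.*

*Proof.* Each monomial of $P_v$ involves two adjacent vertices, so Lemma 2 applies to
$$\Phi=\frac1{|T|}\sum_{v\in T}(P+cP_v).$$
It gives a weighting $y$ with the required support and
$$\Phi(y)\ge(1+3c)(\lambda-c^2)\ge\lambda+\frac{2c}9-2c^2.\tag{3}$$
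Since $P_v(y)\le1/2$, we get $P(y)\ge\Phi(y)-c/2\ge\lambda-c$.

Let $\mathbf 1_v$ be the unit vector at $v$. As $P$ is linear in each variable, (2) shows that every $v$ satisfies
$$P(y)+cP_v(y)=P(y+c\mathbf 1_v)\le\lambda(1+c)^3\le\lambda+\frac{2c}9+c^2 .$$
If $v$ is not good, we have the better bound
$$P(y)+cP_v(y)\le\lambda+\frac c5=\lambda+\frac{2c}9-\frac c{45}.$$
Let $\beta$ be the proportion of vertices of $T$ that are not good. Averaging over $T$ gives $\Phi(y)\le\lambda+2c/9+c^2-\beta c/45$. Comparing with (3) gives $\beta\le135c$. ∎

By Lemma 4 and compactness, we can fix $\eta\in(0,1/2000)$ such that every weighting of $G$ with $P_G\ge\lambda-\eta$ has all six weights in $(0.1,\,0.18)$.

**Lemma 6.** *Let $y$ be a weighting whose support $K$ is a clique, with $P(y)\ge\lambda-\eta$. Let $W$ be the set of vertices that are good for $y$. Then $H[W]$ is colourable.*

*Proof.* We will find a 6-set $S\subseteq K$ whose vertices are pairwise adjacent in $H[S]$, and such that $H[S]$ has exactly one colouring, up to automorphisms of $G$ in the case of a $G$-colouring. Fixing any colouring $\sigma$ of $H[S]$, we will then show:

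> $(\ast)$ For each $v\in W$ there are a colour $f(v)$ and a set $X_v\subseteq K\cup\{v\}$, with $v\in X_v$ and $|X_v|\le4$, such that every colouring of $H[S\cup X_v]$ extending $\sigma$ gives $v$ the colour $f(v)$.

This suffices. Indeed, let $uvw$ be an edge of $H[W]$. The set $S\cup X_u\cup X_v\cup X_w$ has at most 18 vertices, so by (M3) the 3-graph it induces has a colouring. By uniqueness on $S$, we may assume that this colouring extends $\sigma$. By $(\ast)$ it agrees with $f$ on $u,v,w$. Thus $f$ colours every edge of $H[W]$ correctly.

Let $L_v$ be the link of $v$ restricted to $K$, so that $P_v(y)=\sum_{ab\in L_v}y_ay_b$. Lemma 3 leaves two cases.

*Case 1: $H[K]$ is a subgraph of $G$.* Regard $y$ as a weighting of $G$. Since $P_G(y)\ge P(y)\ge\lambda-\eta$, all six weights lie in $(0.1,0.18)$. Moreover $H[K]=G$, since a missing edge would give $P(y)<\lambda-0.1^3<\lambda-\eta$.

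Take $S=K$. The vertices of $G$ are pairwise adjacent and $G$ is not a star. So $G$ has no semibipartite colouring, and each $G$-colouring of $G$ is injective, hence an automorphism.

Let $v\in W$. As $6\cdot0.18^2<1/5$, the graph $L_v$ has at least seven edges, and so at least five non-isolated vertices. Thus $v$ is adjacent in $H[S\cup\{v\}]$ to vertices of five different colours. Then $(\ast)$ holds with $X_v=\{v\}$ and $f(v)$ the sixth colour.

*Case 2: $H[K]$ is a star with centre $z$.* Here $y_zP_z(y)=P(y)>1/18$, so $y_z>1/9$. The graph $L_z$ has a clique of size five, since otherwise (1) would give $P(y)\le\frac34\varphi(y_z)\le1/18$. Let $S$ consist of $z$ and these five vertices.

The vertices of $H[S]$ are pairwise adjacent, and $z$ has degree 10 in $H[S]$. As $G$ is 8-regular, $H[S]$ has no $G$-colouring. In a semibipartite colouring, each vertex of colour $B$ has a bipartite link, so *a triangle in the link forces colour $A$*. Hence the unique colouring of $H[S]$ gives $z$ colour $A$ and the other vertices colour $B$.

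Let $v\in W$. If $L_v$ has an edge $zb$, then $X_v=\{v,z,b\}$ forces $f(v)=B$. Otherwise all edges of $L_v$ lie in $K\setminus\{z\}$, which has weight less than $8/9$. Since $\frac14(8/9)^2<1/5$, inequality (1) shows that $L_v$ contains a triangle. Let $X_v$ consist of $v$ and this triangle. This forces $f(v)=A$. ∎

**Proof of Theorem 1(b).** Put $\varepsilon_0=\eta^2$ and $c=\sqrt\varepsilon$. The uniform weighting $x$ satisfies $P(x)=|H|/n^3\ge\lambda-c^2$ and $\frac1n\sum_vP_v(x)=3P(x)$. Apply Lemma 5 with $T=V$, and then Lemma 6. ∎

## 4. The stability number

**Proof of Theorem 1(c).** Both $G_n^1$ and $G_n^2$ have $(\lambda-o(1))n^3$ edges. By Lemma 4 and compactness, the classes of $G_n^2$ have size $n/6+o(n)$.

Suppose $|H|=(\lambda-o(1))n^3$. Colour all but $o(n)$ vertices as in (b), and give the rest arbitrary colours of the same kind. Let $H'$ consist of all correctly coloured triples. Then $|H\setminus H'|=o(n^3)$. Also $|H'|/n^3$ is at most $\varphi$ or $P_G$ evaluated at the class proportions, and so at most $\lambda$. Therefore $|H\triangle H'|=o(n^3)$.

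Since $\varphi$ and $P_G$ have unique maximizers, the class sizes of $H'$ are within $o(n)$ of those of $G_n^1$ or $G_n^2$. Recolouring $o(n)$ vertices changes $o(n^3)$ edges. Hence $\xi(\mathcal M)\le2$.

For the lower bound, note that $G_n^1$ has a set of at least $2n/3$ vertices spanning no edge. For large $n$, any set of that size in $G_n^2$ meets four classes in at least $n/20$ vertices each, because $3/6+3/20<2/3$. Any four vertices of $G$ span an edge, so this set spans at least $(n/20)^3$ edges. Thus no single 3-graph is within $o(n^3)$ edge changes of both constructions, and $\xi(\mathcal M)\ge2$. ∎

This completes the proof of Theorem 1.

## 5. Two by-products

### Minimum degree

**Theorem 7.** *There is $\zeta>0$ such that every $\mathcal M$-free 3-graph with $n$ vertices and minimum degree at least $(2/9-\zeta)n^2$ is colourable.*

*Proof.* Choose $\zeta>0$ with $\zeta+135\sqrt\zeta\le\eta^2$. Let $U$ be a largest set for which $H[U]$ has a colouring $g$. By Theorem 1(b), $|V\setminus U|\le135\sqrt\zeta\,n$. So the uniform weighting $x$ on $U$ has $P_w(x)\ge2/9-\eta^2$ for every $w\in V$, and $P(x)=\frac13\sum_wx_wP_w(x)\ge\lambda-\eta^2$.

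Suppose $v\in V\setminus U$. For each of the two or six possible colours of $v$, choose an edge of $H[U\cup\{v\}]$ that is wrongly coloured by that extension of $g$. These edges all contain $v$, so their union $T$ has at most 13 vertices.

Apply Lemma 5 with $c=\eta$. As $135\eta\cdot13<1$, we get a weighting on a clique $K\subseteq U$ for which all of $T$ is good. Run the proof of Lemma 6 with $\sigma=g|_S$. The resulting $f$ colours $H[T]$ correctly, and by $(\ast)$ it agrees with $g$ on $T\setminus\{v\}$. This contradicts the choice of the edge for the colour $f(v)$. ∎

For $n\ge6/\zeta$, this improves the bound in Theorem 1(b) to $6\varepsilon n/\zeta$; compare $3\sqrt\varepsilon\,n$ in [10, Theorem 6.1]. Indeed, repeatedly delete a vertex of degree less than $(2/9-\zeta)j^2$, where $j$ is the current order. The $m$ remaining vertices induce a colourable 3-graph, and
$$(\lambda-\varepsilon)n^3\le\lambda m^3+(3\lambda-\zeta)\sum_{j=m+1}^nj^2\le\lambda n^3-(n-m)\Big(\frac{\zeta n^2}3-n\Big).$$
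Here we used $\sum_{j=m+1}^n j^2\le(n^3-m^3)/3+(n-m)n$. Hence $n-m\le6\varepsilon n/\zeta$.

### Shadow densities

The *shadow density* is the proportion of pairs that are adjacent. We also recover [10, Theorem 1.14]: $\mathcal M$-free 3-graphs can have any limiting shadow density, but limiting edge density $4/9$ occurs exactly at shadow densities $8/9$ and $5/6$.

Complete stars with added isolated vertices give every shadow density. The constructions $G_n^1$ and $G_n^2$ give the two stated values.

For the converse, take $H$ and $H'$ as in Section 4, with the colouring supplied by Lemma 6. Suppose $u,v\in W$ lie in an edge $uvw$ of $H$, where $w$ is arbitrary. Applying (M3) and $(\ast)$ to $S\cup X_u\cup X_v\cup\{w\}$ shows that $u$ and $v$ are adjacent in $H'$. In the other direction, every adjacent pair of $H'$ lies in $\Omega(n)$ edges of $H'$, so all but $o(n^2)$ such pairs are adjacent in $H$. The two shadow densities therefore differ by $o(1)$, and that of $H'$ is $8/9+o(1)$ or $5/6+o(1)$.
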